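\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\sfh}{\mathsf h}
\newcommand{\sfs}{\mathsf s}

\title[All minors of a Hankel matrix]{All minors of a Hankel matrix via Hankel continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Yang evaluated the Hankel determinants with shifts $-1$, $1$ and $2$ in terms of the Hankel continued fraction, and located the zeros forced by its exponents. We treat every minor $\det(a_{i+j})_{i\in I,\,j\in J}$, for arbitrary sets of integers $I$ and $J$. A matching condition on intervals decides whether the minor is forced to vanish. When it is not, we find its exact monomial factor, and we deduce a classification of all product formulas of Heilermann type. We also evaluate every minor and factor the Hankel determinants of every shift. Apart from a monomial, each nonzero one is a power of a continuant, a rectangular Schur polynomial, or a polynomial that is irreducible over every field.
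\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hankel minors and continued fractions}

Let $F(x)=\sum_{i\ge0}a_ix^i$ be a power series over a field $\FF$, and put $a_i=0$ for $i<0$. To two sets $I,J\subset\ZZ$ with $n$ elements each we attach the \emph{Hankel minor}
\[
H_{I,J}=H_{I,J}(F)=\det(a_{i+j})_{i\in I,\,j\in J}.
\]
Rows and columns are always listed in increasing order, and an empty determinant is $1$. For $I=\{0,\dots,n-1\}$ and $J=I+r$ this is the shifted Hankel determinant $H_n^{(r)}$, and we write $H_n=H_n^{(0)}$. The dilated determinants $\det(a_{2i+j})$ of \cite{HanD} are further examples. When $a_0=1$, the Jacobi--Trudi identity shows that the Hankel minors include, up to sign, all skew Schur functions specialized at $F$.

If no $H_n$ vanishes, then $F$ has a Jacobi continued fraction. Heilermann's formula writes $H_n$ as a monomial in its partial numerators, and there are companion formulas for $H_n^{(1)}$ and $H_n^{(2)}$; see \cite[Theorem 29]{Kr05}.

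\subsection{Hankel continued fractions}

Han \cite{Han16} showed that every power series has a unique \emph{Hankel continued fraction}, or \emph{$H$-fraction},
\begin{equation}\label{eq:H}
F(x)=\cfrac{v_0x^{k_0}}{1-u_1(x)x-\cfrac{v_1x^{k_0+k_1+2}}{1-u_2(x)x-\cfrac{v_2x^{k_1+k_2+2}}{1-u_3(x)x-\cdots}}}.
\end{equation}
Here $v_t\ne0$, the \emph{exponents} $k_t$ are nonnegative integers, and $u_t(x)=\sum_{l=0}^{k_{t-1}}c_{t,l}x^l$. Put
\[
s_t=k_0+\dots+k_{t-1}+t,\qquad V_t=v_0v_1\cdots v_t.
\]

\begin{Theorem}[\cite{Han16}; see also \cite{Magnus,Roblet}]\label{th:han}
The determinant $H_n$ is nonzero exactly when $n$ is one of the $s_t$, and
\begin{equation}\label{eq:han}
H_{s_t}=\prod_{m<t}(-1)^{k_m(k_m+1)/2}\,v_m^{\,s_t-s_m}.
\end{equation}
\end{Theorem}

Thus prescribing the exponents amounts to prescribing the zeros of the sequence $(H_n)$. Han and Yang \cite[Theorems 2.1--2.3]{HY} obtained corresponding results for $H_n^{(1)}$, $H_n^{(2)}$ and $H_n^{(-1)}$. They list the orders $n$ at which the exponents force a zero, and at the other orders they express the determinant through continuants. For instance, let $R_0=1$, $R_1=c_{1,k_0}$ and $R_{t+1}=c_{t+1,k_t}R_t-v_tR_{t-1}$. Then $H^{(1)}_{s_t}=\pm H_{s_t}R_t$, and $H^{(2)}_{s_t}=H_{s_t}R_t^2$ if $k_t\ge1$. If $k_t=0$, the square is replaced by a weighted sum of squares.

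\subsection{Overview of the results}

These theorems raise three questions. Which Hankel minors are forced to vanish by the exponents? Which are monomials, as in \eqref{eq:han}? For which shifts and orders is there a product formula?

Our main result, Theorem \ref{th:main}, answers the first two questions for all $I,J\subset\ZZ$ and all exponents. The minor $H_{I,J}$ is not identically zero if and only if $I$ and $J$ can be matched so that short intervals do not overlap too much. In that case the largest monomial in the $v_t$ dividing it is $\prod_tv_t^{n-\rho_t}$, where the $\rho_t$ are matching numbers. Theorem \ref{th:factor} answers the third question by factoring $H_n^{(r)}$. The factorization is complete in characteristic zero, and in every characteristic it is complete apart from certain Schur polynomials.

The values of the minors are given by two determinant formulas, Propositions \ref{pr:value} and \ref{pr:shift}. These adapt classical identities to $H$-fractions.

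\subsection{Organization of the paper}

Section \ref{sec:main} contains the statements. The proof of Theorem \ref{th:main} takes up Sections \ref{sec:paths}--\ref{sec:proof}. The determinant formulas are proved in Section \ref{sec:formulas} and the factorization in Section \ref{sec:factor}. Section \ref{sec:appl} makes the matching condition explicit for nonnegative indices, and Section \ref{sec:remarks} compares the results with earlier work.

\section{Main results}\label{sec:main}

Fix an infinite sequence of exponents $(k_t)_{t\ge0}$, and put
\[
\ell_t=s_t+s_{t+1}-1=2s_t+k_t.
\]
Unless a series over $\FF$ is mentioned, we regard the $v_t$ and $c_{t,l}$ as indeterminates, so that $a_i\in\Lambda=\ZZ[v_t,c_{t,l}]$. A series over $\FF$ with exponents $(k_t)$ is obtained by giving them values with all $v_t\ne0$. Setting $v_t=0$ truncates \eqref{eq:H} after $t$ levels, so identities in $\Lambda$ also apply to terminating $H$-fractions.

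We grade $\Lambda$ by $\deg c_{t,l}=l+1$, $\deg v_0=k_0$, and $\deg v_t=k_{t-1}+k_t+2$ for $t\ge1$. Then $a_i$ is homogeneous of degree $i$, and $\deg V_t=\ell_t$. The \emph{tail} $F_1$ is the $H$-fraction with data $(v_{t+1},k_{t+1},u_{t+2})_{t\ge0}$. It satisfies
\begin{equation}\label{eq:tail}
F=\frac{v_0x^{k_0}}{1-u_1(x)x-x^{k_0+2}F_1}.
\end{equation}

\subsection{Vanishing and monomial factors of arbitrary minors}

We represent the position $(i,j)$, where $i+j\ge0$, by the integer interval $[-i,j]$. Its \emph{length} is $i+j$, the index of the entry in that position. The \emph{depth} of a family of intervals is the largest number of its members with a common point.

\begin{Definition}
Let $I,J\subset\ZZ$ be finite. A \emph{matching} of $(I,J)$ is a family of intervals $[-i,j]$, with $i\in I$, $j\in J$ and $i+j\ge0$, in which no $i$ and no $j$ is used twice. It is \emph{perfect} if it uses all of $I$ and $J$. It is \emph{admissible} if
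\begin{center}
for every $t\ge0$, its intervals of length less than $\ell_t$ have depth at most $s_t$.
\end{center}
We write $\rho_t=\rho_t(I,J)$ for the largest size of an admissible matching of depth at most $s_t$.
\end{Definition}

Note that $\rho_0=0$. If there is a perfect admissible matching of size $n$, then $\rho_t=n$ as soon as $s_t\ge n$.

\begin{Theorem}\label{th:main}
Let $I,J\subset\ZZ$ have $n$ elements each.
\begin{itemize}
\item[(1)] $H_{I,J}\ne0$ in $\Lambda$ if and only if $(I,J)$ has a perfect admissible matching.
\item[(2)] In that case
\begin{equation}\label{eq:main}
H_{I,J}=v_0^{\,n}\,v_1^{\,n-\rho_1}\,v_2^{\,n-\rho_2}\cdots\,G_{I,J},
\end{equation}
where $G_{I,J}\in\Lambda$ is homogeneous of degree
\[
\delta(I,J)=\sum_{i\in I}i+\sum_{j\in J}j-\sum_{t\ge0}(\rho_{t+1}-\rho_t)\,\ell_t,
\]
and some monomial in the $c_{t,l}$ alone has coefficient $\pm1$ in $G_{I,J}$.
\end{itemize}
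\end{Theorem}

Because of the coefficient $\pm1$, the criterion and the exponents in \eqref{eq:main} are the same in every characteristic. For $H_{s_t}$ one has $\rho_m=\min(s_m,s_t)$ and $\delta=0$, which gives \eqref{eq:han} up to sign.

\begin{Corollary}\label{cor:tri}
Let $\FF$ be algebraically closed, and let $F$ range over the series with exponents $(k_t)$.
\begin{itemize}
\item[(1)] If $(I,J)$ has no perfect admissible matching, then $H_{I,J}(F)=0$ for all $F$.
\item[(2)] If it has one and $\delta(I,J)=0$, then $H_{I,J}(F)=\pm\prod_tv_t^{n-\rho_t}\ne0$ for all $F$.
\item[(3)] Otherwise $H_{I,J}(F)$ is zero for some $F$ and nonzero for others.
\end{itemize}
Over any infinite field, the maximum over these $F$ of the rank of a finite submatrix $(a_{i+j})_{i\in I,j\in J}$ is the largest size of an admissible matching of $(I,J)$.
\end{Corollary}

\begin{Example}
Take $k_0=0$, $I=\{-2,0,1\}$ and $J=\{0,2,3\}$. Then $s_1=1$ and $\ell_1=k_1+2$. In every perfect matching two intervals contain $0$, and all lengths are at most $4$. So $H_{I,J}=0$ if $k_1\ge3$. If $k_1\le2$, the matching $\{[0,0],[2,2],[-1,3]\}$ is admissible, $\rho_1=2$, $\rho_2=3$ and $\delta=2-k_1$. Direct expansion gives $H_{I,J}=-v_0^3v_1$ for $k_1=2$, and $H_{I,J}=-v_0^3v_1c_{2,0}$ for $k_1=1$.
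\end{Example}

\subsection{The value of an arbitrary minor}

As in \cite[Section 4]{HY}, let
\[
\Theta_t(z)=z^{k_t+1}-\sum_{l=0}^{k_t}c_{t+1,l}z^{k_t-l}.
\]
Let $P_t$ and $Q_t$ be the solutions of $X_{t+1}=\Theta_tX_t-v_tX_{t-1}$ $(t\ge1)$ with $P_0=1$, $P_1=\Theta_0$, $Q_0=0$ and $Q_1=v_0$. We also put $P_{-1}=0$. The polynomial $P_t$ is monic of degree $s_t$, and $P_t(0)=(-1)^tR_t$.

For $i,j\ge0$, let $K_t(i,j)$ be the coefficient of $z^iw^j$ in
\begin{equation}\label{eq:kernel}
\sum_{m<t}\frac{P_m(z)P_m(w)}{V_m}\cdot\frac{\Theta_m(z)-\Theta_m(w)}{z-w}.
\end{equation}
For $i<0$, replace $P_m(z)$ by $Q_m(z)$ and $z^i$ by $z^{-i-1}$ in this definition. For $j<0$, make the same changes in the variable $w$.

\begin{Proposition}\label{pr:value}
Let $|I|=|J|$ and $s_t>\max(I\cup J)$. Let $I^-$ be the set of negative elements of $I$, let $\bar I=\{0,\dots,s_t-1\}\setminus I$, and define $J^-$ and $\bar J$ likewise. Then
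\[
H_{I,J}=(-1)^{\eta}\,H_{s_t}\,\det\bigl(K_t(i,j)\bigr)_{i\in I^-\cup\bar J,\ j\in J^-\cup\bar I},
\]
where $\eta=\sum_{i\in\bar I}i+\sum_{j\in\bar J}j+\binom{|I^-|+|J^-|}{2}$.
\end{Proposition}

For $I=J=\{1,\dots,s_t-1\}$ the determinant is the single entry $K_t(0,0)$, which is the sum of squares in \cite[Proposition 4.3]{HY}.

\subsection{Factorization of the shifted Hankel determinants}

Let $n\ge0$ and $r\ge1$. Let $\mu_m$ be the number of integers in $[n,n+r)\cap[s_m,s_{m+1})$. List the $r$ polynomials
\begin{equation}\label{eq:rows}
z^lP_m(z)\qquad(m\ge0,\ 0\le l<\mu_m)
\end{equation}
by increasing degree. Let $W_{n,r}$ be the $r\times r$ determinant whose rows are their coefficients of $1,z,\dots,z^{r-1}$.

\begin{Proposition}\label{pr:shift}
Let $r\ge1$ and $n=s_t+d$ with $0\le d\le k_t$. If $d>0$ and $n+r<s_{t+1}$, then $H_n^{(r)}=0$. Otherwise
\begin{equation}\label{eq:shift}
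H_n^{(r)}=(-1)^{nr+dk_t+\binom d2}\,H_{s_t}\,V_t^{\,d}\,W_{n,r}.
\end{equation}
For the backward shifts, $H_n^{(-r)}=0$ if $1\le n<s_1+r$, and
\begin{equation}\label{eq:back}
H_n^{(-r)}(F)=(-1)^{\binom{s_1+r}2}\,v_0^{\,n}\,H^{(r)}_{n-s_1-r}(F_1)\qquad(n\ge s_1+r).
\end{equation}
\end{Proposition}

Factoring all shifted Hankel determinants therefore means factoring $W_{n,r}$. Let $\xi=(\xi_1,\dots,\xi_{s_1})$ be the roots of $\Theta_0$. Up to sign, their elementary symmetric polynomials are the $c_{1,l}$. We write $\sfh_i$ for the complete symmetric polynomials and $\sfs_{\lambda/\mu}$ for the skew Schur polynomials \cite{Mac}.

\begin{Theorem}\label{th:factor}
Let $n,r\ge1$ and $s_t\le n<s_{t+1}$, and put $\beta=n+r-s_{t+1}$.
\begin{itemize}
\item[(1)] If $\beta\le0$, then $W_{n,r}=(-1)^{tr}R_t^{\,r}$. For $t\ge1$, the continuant $R_t$ is irreducible over every field.
\item[(2)] If $\beta\ge1$, $t=0$ and $2n+r\le s_1+s_2$, then $W_{n,r}=\pm\sfs_{(\beta^n)}(\xi)$. For $s_1\ge3$ this polynomial in the $c_{1,l}$ is irreducible over every field of characteristic $0$. For $s_1=2$ we have $n=1$ and
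\begin{equation}\label{eq:cheb}
W_{1,r}=\pm c_{1,0}^{\,\varepsilon}\prod_{1\le i<r/2}\Bigl(c_{1,0}^2+4c_{1,1}\cos^2\frac{i\pi}r\Bigr),
\end{equation}
where $\varepsilon=1$ for even $r$ and $\varepsilon=0$ for odd $r$.
\item[(3)] In all other cases, $W_{n,r}$ is irreducible over every field.
\end{itemize}
\end{Theorem}

The formulas of \cite{HY} involving $R_t$ and $R_t^2$ are the cases $r=1,2$ of part (1). Part (3) shows that, for $n\ge s_1$, no forward shift has a product formula outside the range of part (1).

\subsection{Outline of the proofs}

A path model shows that the matching condition is necessary and that the monomial in \eqref{eq:main} divides $H_{I,J}$. The model is not planar, so the difficulty is to exclude cancellation. By an exchange argument we construct one matching that attains all the numbers $\rho_t$ simultaneously. We then extract from $H_{I,J}$ an extremal part, equal to a skew Schur polynomial times a Hankel minor of $F_1$. The special matching shows that this smaller minor satisfies the matching condition again, and induction applies.

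Theorem \ref{th:factor} follows from an Eisenstein-type argument in two variables, with the degree bound supplied by the same paths.

\section{Non-intersecting paths}\label{sec:paths}

Let $\cL$ be the linear form with $\cL(z^i)=a_i$ for $i\in\ZZ$. We use the orthogonality relations \cite[Lemma 4.1]{HY}
\begin{equation}\label{eq:orth}
\cL(z^iP_t)=0\quad(0\le i<s_t+k_t),\qquad \cL(z^{s_t+k_t}P_t)=V_t.
\end{equation}
Put $b_{s_t+l}=z^lP_t$ for $0\le l\le k_t$. Then $b_h$ is monic of degree $h$. By \eqref{eq:orth}, $\cL(b_h)$ equals $v_0$ if $h=k_0$ and vanishes otherwise.

A \emph{walk} moves on the heights $0,1,2,\dots$ by the following steps:
\begin{itemize}
\item from $h$ to $h+1$, with weight $1$;
\item from $s_{t+1}-1$ to $s_{t+1}-1-l$, with weight $c_{t+1,l}$, for $t\ge0$ and $0\le l\le k_t$;
\item from $s_{t+1}-1$ to $s_{t-1}$, with weight $v_t$, for $t\ge1$.
\end{itemize}
By the recurrence for $P_t$, the steps leaving $h$ give the expansion of $zb_h$ in the basis $b_0,b_1,\dots$. Hence $a_i$ is $v_0$ times the total weight of the walks with $i$ steps from $0$ to $k_0$.

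\begin{Lemma}\label{lem:walk}
Let $t\ge1$.
\begin{itemize}
\item[(i)] A walk from $s_{t+1}-1$ to $k_0$ has at least $s_t$ steps. Exactly one has $s_t$ steps, and its weight is $v_1\cdots v_t$.
\item[(ii)] A walk from $0$ to $k_0$ that reaches the height $s_t$ uses the step of weight $v_t$ and has at least $\ell_t$ steps.
\end{itemize}
\end{Lemma}

\begin{proof}
The only step from a height $\ge s_m$ to a height $<s_m$ is the step of weight $v_m$, from $s_{m+1}-1$ to $s_{m-1}$. In (i), for $m=t,\dots,1$ in turn, the walk must take this step and then climb at least $k_{m-1}$ steps to reach $s_m-1$. This proves (i). In (ii) the walk must take the step of weight $v_t$, so it first climbs to $s_{t+1}-1$. By (i) it has at least $s_{t+1}-1+s_t=\ell_t$ steps.
\end{proof}

Call $(I,J)$ \emph{$t$-feasible} if it has a perfect admissible matching of depth at most $s_t$.

\begin{Lemma}\label{lem:nec}
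Let $|I|=|J|=n$.
\begin{itemize}
\item[(i)] If $H_{I,J}\ne0$, then $(I,J)$ has a perfect admissible matching.
\item[(ii)] If $t\ge1$ and $H_{I,J}|_{v_t=0}\ne0$, then $(I,J)$ is $t$-feasible.
\item[(iii)] For every $t$, the power $v_t^{n-\rho_t}$ divides $H_{I,J}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Draw walks as paths through points (time, height), each step taking one unit of time. By the Lindstr\"om--Gessel--Viennot lemma \cite{Li,GV}, $H_{I,J}$ is $v_0^n$ times a signed sum of the weights of the vertex-disjoint families of paths from the points $(-i,0)$, $i\in I$, to the points $(j,k_0)$, $j\in J$.

The time intervals of such a family form a perfect matching. All lengths are at least $k_0=\ell_0$. For $t\ge1$, a path of length less than $\ell_t$ stays below the height $s_t$, by Lemma \ref{lem:walk}. At any given time at most $s_t$ disjoint paths are below that height. So the matching is admissible, which proves (i).

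The paths that stay below $s_t$ form an admissible matching of depth at most $s_t$, so there are at most $\rho_t$ of them. Each of the other paths has weight divisible by $v_t$. This proves (ii) and (iii).
\end{proof}

\section{Layered matchings}\label{sec:layers}

We shall prove the following statement by induction on $T\ge1$, for all sequences of exponents at once.
\begin{itemize}
\item[$(\mathrm S_T)$] If $(I,J)$ is $T$-feasible and $|I|=n$, then for some monomial $\gamma$ in the $c_{t,l}$, the coefficient of $\gamma\prod_tv_t^{n-\rho_t}$ in $H_{I,J}$ is $\pm1$.
\end{itemize}

Let $M_t$ be the matrix $(a_{i+j})_{i\in I,j\in J}$ at $v_t=0$. The monomial in $(\mathrm S_t)$ does not contain $v_t$, because $\rho_t=n$ for a $t$-feasible pair. So $(\mathrm S_t)$ and Lemma \ref{lem:nec}(ii) imply:
\begin{equation}\label{eq:rank}
\text{a minor of $M_t$ is nonzero if and only if its index pair is $t$-feasible.}
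\end{equation}
In particular, $M_t$ then has rank $\rho_t$.

\begin{Definition}
A \emph{$T$-layering} of $(I,J)$ is a perfect matching in which each interval is given a \emph{level} in $\{0,\dots,T-1\}$, subject to two conditions:
\begin{itemize}
\item an interval of level $t$ has length at least $\ell_t$;
\item for $1\le t\le T$, the set $\cA_t$ of intervals of level less than $t$ has depth at most $s_t$.
\end{itemize}
\end{Definition}

A $T$-feasible pair has a $T$-layering: give each interval the largest level $t<T$ that its length allows. Conversely, in a layering every interval of length less than $\ell_m$ has level less than $m$. Hence each $\cA_t$ is admissible, and $|\cA_t|\le\rho_t$.

We write $\nu_t(\sigma)$ for the number of intervals of $\cA_t$ containing the integer $\sigma$. For any family of intervals, the number containing $\sigma$ is
\begin{equation}\label{eq:cover}
\#\{\text{left endpoints}\le\sigma\}-\#\{\text{right endpoints}<\sigma\}.
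\end{equation}
It does not depend on how the endpoints are paired.

\begin{Lemma}\label{lem:layer}
Assume $(\mathrm S_t)$ for $1\le t<T$. Then every $T$-feasible pair has a $T$-layering with $|\cA_t|=\rho_t$ for all $1\le t\le T$.
\end{Lemma}

\begin{proof}
We use induction on $T$, the case $T=1$ being clear. Choose a $T$-layering that maximizes $|\cA_1|+\dots+|\cA_T|$.

\smallskip
\noindent\textbf{Step 1.} \emph{If $\nu_m(\tau)=s_m$, then $\nu_t(\tau)=s_t$ for all $t<m$.}

Let $x_0>x_1>\cdots$ be the left endpoints, and $y_0<y_1<\cdots$ the right endpoints, of the $s_m$ intervals of $\cA_m$ containing $\tau$. Then $x_p\le\tau-p$ and $y_q\ge\tau+q$. Remove these intervals. For each $0\le t<m$, insert at level $t$ the intervals
\[
[x_p,y_q],\qquad s_t\le p,q<s_{t+1},\quad p+q=\ell_t.
\]
Their lengths are at least $\ell_t$, and they use the same endpoints as the removed ones. By \eqref{eq:cover}, $\nu_t$ is unchanged for $t\ge m$.

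Now let $t<m$. A point outside $[x_{s_t},y_{s_t}]$ lies in no new interval of level less than $t$, so $\nu_t$ has not increased there. A point of $[x_{s_t},y_{s_t}]$ lies in all the $s_m-s_t$ new intervals of level at least $t$. Since $\nu_m\le s_m$, we get $\nu_t\le s_t$ there.

So we again have a layering. For $t<m$, the size of $\cA_t$ has grown by $s_t$ minus the old value of $\nu_t(\tau)$, and the other sizes are unchanged. By maximality these nonnegative differences are all zero.

\smallskip
\noindent\textbf{Step 2.} Suppose that $|\cA_t|<\rho_t$ for some $t$. Then $t<T$, so \eqref{eq:rank} applies. The endpoints of $\cA_t$ define a nonzero minor of $M_t$ whose order is less than the rank. Its Schur complement is nonzero, so it can be bordered by one row and one column to give a nonzero minor. Thus there are a left endpoint $x$ and a right endpoint $y$, unused by $\cA_t$, whose addition to the endpoints of $\cA_t$ gives a $t$-feasible pair.

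By induction this pair has a $t$-layering $\cA'$ in which every $|\cA'_m|$ is as large as possible. In particular $|\cA'_m|\ge|\cA_m|$ for $m<t$, and $|\cA'_t|=|\cA_t|+1$. By \eqref{eq:cover}, a point $\sigma$ lies in $\nu_t(\sigma)+1$ intervals of $\cA'$ if $x\le\sigma\le y$, and in at most $\nu_t(\sigma)$ otherwise. Hence $\nu_t(\sigma)<s_t$ for $x\le\sigma\le y$. Step 1 now gives
\begin{equation}\label{eq:slack}
\nu_m(\sigma)<s_m\qquad(t\le m\le T,\ x\le\sigma\le y).
\end{equation}
This is vacuous if $y<x$.

Let $[x,y']$ and $[x',y]$ be the intervals of our layering that use $x$ and $y$. Both have level at least $t$.

\smallskip
\noindent\emph{Case 1: $y'\le y$ or $x'\ge x$.} One of the two intervals is contained in $[x,y]$. By \eqref{eq:slack} we may lower its level to $t-1$. This contradicts maximality.

\smallskip
\noindent\emph{Case 2: $x'<x$ and $y'>y$.} The two intervals are distinct, and $[x',y']$ contains both. Replace them by $[x',y']$, placed at the larger of their two levels, say $g$. Replace $\cA_t$ by $\cA'$. The result is a perfect matching that satisfies the length conditions.

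For $m\le t$, the depth condition holds because $\cA'$ is a layering. For $t<m\le g$, the new $\cA_m$ consists of $\cA'$ and the old $\cA_m\setminus\cA_t$, with at most one interval removed. Its depth is at most $s_m$ by \eqref{eq:slack}, and its size has not decreased. For $m>g$, the endpoints of $\cA_m$ are unchanged.

So we have a layering in which no $|\cA_m|$ has decreased and $|\cA_t|$ has increased. This again contradicts maximality.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Throughout this section, $N=s_1=k_0+1$.

\subsection{The case of one level}

At $v_1=0$ we have
\begin{equation}\label{eq:one}
a_i=v_0\,\sfh_{i-k_0}(\xi_1,\dots,\xi_N).
\end{equation}
Let $(I,J)$ be $1$-feasible, with left endpoints $x_1<\dots<x_n$ and right endpoints $y_1<\dots<y_n$. All lengths are at least $k_0$, so at least $p$ left endpoints are $\le y_p-k_0$. Thus $y_p-x_p\ge k_0$. The depth is at most $N$, so \eqref{eq:cover} at $\sigma=x_{p+N}$ gives $y_p<x_{p+N}$ whenever $p+N\le n$.

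For a large constant $C$, define partitions by
\[
\lambda_{n+1-p}=y_p-k_0-p+C,\qquad \mu_{n+1-p}=x_p-p+C.
\]
The two inequalities say that $\mu\subset\lambda$ and that every column of $\lambda/\mu$ has at most $N$ cells. By \eqref{eq:one} and the Jacobi--Trudi identity,
\[
H_{I,J}|_{v_1=0}=\pm v_0^n\,\sfs_{\lambda/\mu}(\xi).
\]
The lexicographically leading monomial of $\sfs_{\lambda/\mu}(\xi)$ comes from a single tableau, whose columns are filled with $1,2,3,\dots$. Distinct products of elementary symmetric polynomials have distinct leading monomials. So one such product has coefficient $1$ in the expansion of $\sfs_{\lambda/\mu}(\xi)$. This proves $(\mathrm S_1)$.

\subsection{Passing to the tail}

Let $T\ge2$, assume $(\mathrm S_t)$ for $t<T$, and let $(I,J)$ be $T$-feasible with $|I|=n$.

Let $I_1$ be the set of indices of those rows of $M_1$ that are not linear combinations of earlier rows. Define $J_1$ in the same way for the columns. These sets index a row basis and a column basis. So they have $\rho_1$ elements, and the minor
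\[
D=H_{I_1,J_1}|_{v_1=0}
\]
is nonzero. Put $n'=n-\rho_1$ and
\[
I'=(I\setminus I_1)-N,\qquad J'=(J\setminus J_1)-N.
\]
Primed quantities refer to the tail $F_1=\sum a'_ix^i$ and to the pair $(I',J')$. Thus $s'_{t-1}=s_t-N$ and $\ell'_{t-1}=\ell_t-2N$.

\begin{Lemma}\label{lem:tailcomb}
The pair $(I',J')$ is $(T-1)$-feasible for the exponents of $F_1$, and $\rho'_{t-1}\ge\rho_t-\rho_1$ for all $t\ge1$.
\end{Lemma}

\begin{proof}
Take a layering given by Lemma \ref{lem:layer}. By \eqref{eq:rank}, the sets $\tilde I$ and $\tilde J$ used by $\cA_1$ index a row basis and a column basis of $M_1$. Every initial segment of $I$ contains at least as many elements of $I_1$ as of $\tilde I$. Hence the increasing bijection $I\setminus\tilde I\to I\setminus I_1$ decreases no index. The same holds for the columns.

Move the endpoints of the intervals of positive level by these two bijections, keeping their levels. Replace $\cA_1$ by a perfect admissible matching of $(I_1,J_1)$ of depth at most $N$, which exists by \eqref{eq:rank}. Intervals of positive level have only grown, while the total number of intervals containing any point is unchanged. So no $\nu_t$ has increased. We have obtained a layering with $|\cA_t|=\rho_t$ in which $\cA_1$ uses $(I_1,J_1)$.

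Now shorten each interval of level $t\ge1$ by $N$ at both ends, and give it level $t-1$. Its new length is at least $\ell'_{t-1}$, and these intervals form a perfect matching of $(I',J')$.

Suppose that more than $s_t-N$ of the shortened intervals from $\cA_t\setminus\cA_1$ have a common point. Before shortening, their intersection is an interval $[x,y]$ of length at least $2N>k_0$. Here $x$ is a left endpoint and $y$ a right endpoint, both unused by $\cA_1$. Since $\nu_t\le s_t$, we have $\nu_1<N$ on $[x,y]$. Adding $[x,y]$ to $\cA_1$ gives an admissible matching of depth at most $N$ and size $\rho_1+1$, which is impossible.

So the shortened intervals form a $(T-1)$-layering of $(I',J')$. It has $\rho_t-\rho_1$ intervals of level less than $t-1$, and both assertions follow.
\end{proof}

Define the \emph{tail degree} on $\Lambda$ by giving $v_0$ and the $c_{1,l}$ degree $0$, and grading the other variables as for $F_1$. Then $a'_i$ has tail degree $i$. Let $\omega=\sum_{i\in I'}i+\sum_{j\in J'}j$.

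\begin{Lemma}\label{lem:tailalg}
The terms of $H_{I,J}$ that have degree $n'$ in $v_1$ and tail degree $\omega$ add up to $\pm v_0^{n'}D\,H_{I',J'}(F_1)$.
\end{Lemma}

\begin{proof}
The series $F_1$ is $v_1$ times a series not involving $v_1$. So \eqref{eq:tail} gives
\[
F=\frac{v_0x^{k_0}}{1-u_1(x)x}+\frac{v_0x^{2N}F_1}{(1-u_1(x)x)^2}+O(v_1^2).
\]
Accordingly $(a_{i+j})_{i\in I,j\in J}=M_1+E+O(v_1^2)$, where $E$ is linear in $v_1$. With $\mathbb K=\mathbb Q(c_{1,0},\dots,c_{1,k_0})$, we have
\begin{equation}\label{eq:E}
E_{i,j}\in v_0\Bigl(a'_{i+j-2N}+\sum_{l<i+j-2N}\mathbb K\,a'_l\Bigr).
\end{equation}

Each row of $M_1$ outside $I_1$ is a $\mathbb K$-linear combination of earlier rows in $I_1$. Subtract the corresponding combinations in the whole matrix, and do the same for the columns. Then $M_1$ becomes zero outside $I_1\times J_1$. Only earlier rows and columns have been subtracted, so \eqref{eq:E} remains true.

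Divide the $n'$ rows outside $I_1$ by $v_1$ and set $v_1=0$. The matrix becomes block triangular. Hence the part of $H_{I,J}$ of degree $n'$ in $v_1$ is
\[
\pm D\,\det(E_{i,j})_{i\in I\setminus I_1,\ j\in J\setminus J_1}.
\]
By \eqref{eq:E}, the component of tail degree $\omega$ of the last determinant is $v_0^{n'}H_{I',J'}(F_1)$.
\end{proof}

\subsection{Completion of the proof}

By $(\mathrm S_1)$, the polynomial $D$ has a term $\pm v_0^{\rho_1}\gamma_1$. By Lemma \ref{lem:tailcomb} and $(\mathrm S_{T-1})$, the minor $H_{I',J'}(F_1)$ has a term $\pm\gamma_2\prod_{t\ge1}v_t^{n'-\rho'_{t-1}}$. Here $\gamma_1$ and $\gamma_2$ are monomials in the $c_{t,l}$. The two polynomials involve disjoint sets of variables. So, by Lemma \ref{lem:tailalg}, $H_{I,J}$ has the term
\[
\pm\gamma_1\gamma_2\,v_0^n\prod_{t\ge1}v_t^{\,n'-\rho'_{t-1}}.
\]
Lemma \ref{lem:tailcomb} gives $n'-\rho'_{t-1}\le n-\rho_t$, and Lemma \ref{lem:nec}(iii) gives the opposite inequality. This proves $(\mathrm S_T)$.

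A pair with a perfect admissible matching is $T$-feasible for large $T$. Theorem \ref{th:main} now follows from $(\mathrm S_T)$ and Lemma \ref{lem:nec}. The degree of $G_{I,J}$ is as stated because $\prod_tv_t^{n-\rho_t}=\prod_tV_t^{\rho_{t+1}-\rho_t}$. \qed

\begin{proof}[Proof of Corollary \ref{cor:tri}]
Part (1) is immediate. If $\delta=0$, then $G_{I,J}$ is constant, because it does not involve $v_0$ and all other variables have positive degree. So $G_{I,J}=\pm1$.

If $\delta>0$, then $G_{I,J}$ has over $\FF$ a nonconstant term in the $c_{t,l}$. It is therefore neither zero nor a unit in $\FF[v_t^{\pm1},c_{t,l}]$, and (3) follows from the Nullstellensatz.

Over an infinite field, a nonzero polynomial is nonzero at some point with all $v_t\ne0$. Applying this to the minors of a submatrix gives the last assertion.
\end{proof}

\section{Proofs of the determinant formulas}\label{sec:formulas}

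\subsection{Proof of Proposition \ref{pr:value}}

Let $A=(a_{i+j})_{0\le i,j<s_t}$ and
\[
D_m(z,w)=\frac{\Theta_m(z)-\Theta_m(w)}{z-w}.
\]
Let $\cL$ act on the variable $z$, and let $\deg g\le k_m$. By \eqref{eq:orth}, $\cL(gP_mP_{m'}D_{m'})=0$ for $m'\ne m$. Moreover,
\[
g(z)D_m=g(w)D_m+\tilde g\,\bigl(\Theta_m(z)-\Theta_m(w)\bigr),\qquad\deg_z\tilde g<k_m.
\]
Using $\Theta_mP_m=P_{m+1}+v_mP_{m-1}$ and \eqref{eq:orth}, we obtain $\cL(gP_m^2D_m)=V_m\,g(w)$. So the kernel \eqref{eq:kernel} reproduces every polynomial of degree less than $s_t$. In other words, its coefficient matrix is $A^{-1}$.

For $0\le i<s_t$ let $\phi_i$ be the $i$-th unit row vector, and for $i<0$ let $\phi_i=(a_{i+l})_{0\le l<s_t}$. Put $f(z)=\sum_la_lz^{-l-1}$. By \eqref{eq:orth} and the recurrences, $P_mf=Q_m+O(z^{-s_{m+1}})$. Hence the polynomial part of $gP_mf$ is $gQ_m$. For $i<0$ it follows that $\cL(z^igP_m)$ is the coefficient of $z^{-i-1}$ in $gQ_m$. Therefore
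\[
K_t(i,j)=\phi_iA^{-1}\phi_j^{\mathsf T}\qquad\text{for all }i,j<s_t.
\]

Put $n=|I|$, $p=|I^-|$, $q=|J^-|$, $\bar p=|\bar I|=s_t-n+p$ and $\bar q=|\bar J|=s_t-n+q$. Let $X$ have the rows $\phi_i$, $i\in I^-\cup\bar J$, and let $Y$ have the rows $\phi_j$, $j\in J^-\cup\bar I$. Then
\[
\det\begin{pmatrix}A&Y^{\mathsf T}\\X&0\end{pmatrix}=(-1)^{s_t-n+p+q}\,H_{s_t}\det\bigl(XA^{-1}Y^{\mathsf T}\bigr).
\]
On the left, put the rows in the order $\bar I$, $I$, unit rows. Put the columns in the order $\bar J$, $J$, unit columns. The matrix becomes block anti-triangular, with two identity blocks and the middle block $(a_{i+j})_{i\in I,j\in J}$. So the left-hand side equals $(-1)^{\eta'}H_{I,J}$, where
\[
\eta'=\sum_{i\in\bar I}i+\sum_{j\in\bar J}j-\binom{\bar p}2-\binom{\bar q}2+p(n-p)+q(n-q)+n(\bar p+\bar q)+\bar p\bar q.
\]
Modulo $2$ we have $p(n-p)+q(n-q)+n(\bar p+\bar q)\equiv p+q$ and
\[
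\binom{\bar p}2+\binom{\bar q}2+\bar p\bar q=\binom{\bar p+\bar q}2\equiv s_t-n+\binom{p+q}2.
\]
This gives the stated sign. \qed

\subsection{Proof of Proposition \ref{pr:shift}}

Suppose that $d>0$ and $n+r<s_{t+1}$. Then $\deg P_t<n$, and $\cL(z^{r+j}P_t)=0$ for $0\le j<n$. So the rows of $H_n^{(r)}$ are dependent.

In the remaining cases, attach to each polynomial $g=\sum g_iz^i$ of degree less than $n+r$ the row
\[
\bigl(g_0,\dots,g_{r-1};\ \cL(g),\cL(zg),\dots,\cL(z^{n-1}g)\bigr).
\]
The rows of $1,z,\dots,z^{n+r-1}$ have determinant $H_n^{(r)}$. So do the rows of $b_0,\dots,b_{n+r-1}$.

The polynomials \eqref{eq:rows} are among these $b_h$, and their last $n$ entries vanish by \eqref{eq:orth}. Moving them to the top produces the sign $(-1)^{s_tr+d(r-\mu_t)}$ and the diagonal block $W_{n,r}$.

The other rows belong to $b_0,\dots,b_{s_t-1}$ and to $z^{\mu_t+i}P_t$ for $0\le i<d$. If $d>0$, then $\mu_t=s_{t+1}-n$, so $\cL(z^{\mu_t+i+j}P_t)$ is $0$ for $i+j<n-1$ and $V_t$ for $i+j=n-1$. The second diagonal block therefore has determinant $(-1)^{\binom d2}H_{s_t}V_t^d$. Since $d\mu_t=d(k_t+1-d)\equiv dk_t\pmod2$, we obtain \eqref{eq:shift}.

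For the backward shifts we use the reduction lemma \cite[Lemma 2.2]{Han16}, in the form \cite[Lemma 3.1]{HY}. It states that if $\Phi=vx^k/(1-u(x)x-x^{k+2}\Psi)$ with $\deg u\le k$, then $H_n(\Phi)=0$ for $1\le n\le k$, and
\[
H_n(\Phi)=(-1)^{k(k+1)/2}v^nH_{n-k-1}(\Psi)\qquad(n>k).
\]
By \eqref{eq:tail}, it applies to $\Phi=x^rF$ with $k=k_0+r$ and
\[
u=u_1+x^{k_0+1}\sum_{i<r}a'_ix^i,\qquad \Psi=\sum_{i\ge0}a'_{r+i}x^i.
\]
Since $H_n^{(-r)}(F)=H_n(x^rF)$, this proves the remaining assertions. \qed

\section{Proof of Theorem \ref{th:factor}}\label{sec:factor}

We work over an arbitrary field, which we may take to be algebraically closed. The following facts will be used repeatedly.

\begin{itemize}
\item[(a)] Let a polynomial be homogeneous for a grading in which all its variables have positive degree. If it becomes irreducible when some variables are set to zero, then it is irreducible. Indeed, its nonconstant factors are homogeneous of positive degree and remain so. This applies to $W_{n,r}$, which does not involve $v_0$.
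\item[(b)] If $m\ge1$ and $v_m=0$, then $P_m$ divides all later $P_{m'}$. So in a determinant the rows $b_{s_m},\dots,b_{s_m+l}$ may be replaced by $P_m,zP_m,\dots,z^lP_m$.
\item[(c)] The lexicographically leading exponent of a symmetric polynomial is a partition. If a sum of two partitions is the rectangle $(\beta^n)$, then both have the form $(a^n)$. So a nonconstant symmetric factor of $\sfs_{(\beta^n)}$ has leading exponent $(a^n)$ with $a\ge1$.
\end{itemize}

\subsection{Proof of part (1)}

The rows of $W_{n,r}$ are $P_t,zP_t,\dots,z^{r-1}P_t$, so $W_{n,r}=P_t(0)^r$.

Setting all $v_m=0$ turns $P_t$ into $\Theta_0\cdots\Theta_{t-1}$. This shows that $R_t$ is divisible by no $v_m$, and that the derivative $P'_t(0)$ is nonzero for $t\ge1$.

The polynomial $R_1$ is a variable. For $t\ge1$, $R_{t+1}$ is linear in $c_{t+1,k_t}$, with coefficients $R_t$ and $-v_tR_{t-1}$. If $R_t$ is irreducible, these are coprime, because $R_{t-1}$ has smaller degree. By induction, $R_t$ is irreducible for all $t\ge1$.

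\subsection{Proof of part (2)}

By \eqref{eq:one} and the Jacobi--Trudi identity, for $n<s_1$ and $\beta=n+r-s_1\ge0$ we have
\begin{equation}\label{eq:rect}
H_n^{(r)}|_{v_1=0}=\pm v_0^n\,\sfs_{(\beta^n)}(\xi).
\end{equation}
If $2n+r\le s_1+s_2$, all entries have index less than $\ell_1$, so they do not involve $v_1$. Hence $W_{n,r}=\pm\sfs_{(\beta^n)}(\xi)$. For $s_1=2$ this is $\pm(\xi_1^r-\xi_2^r)/(\xi_1-\xi_2)$, and pairing conjugate $r$-th roots of unity gives \eqref{eq:cheb}.

For $s_1\ge3$ and characteristic $0$, irreducibility is a special case of results of Dvornicich and Zannier \cite{DZ} and of Rajan \cite{Rajan}. We include a short proof.

Suppose that $\sfs_{(\beta^n)}(\xi_1,\dots,\xi_N)$, with $1\le n<N$, is a product of two nonconstant symmetric polynomials. If $N\ge4$ and $n\ge2$, take leading coefficients in $\xi_1$. If $N\ge4$ and $n=1$, set $\xi_N=0$. By (c), this gives such a factorization for $(n-1,N-1)$ or for $(1,N-1)$. So we may assume $N=3$. The identity $\sfs_{(\beta,\beta)}(\xi)=(\xi_1\xi_2\xi_3)^\beta\sfh_\beta(\xi^{-1})$ reduces the case $n=2$ to $n=1$.

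If $\sfh_\beta(\xi_1,\xi_2,\xi_3)$ is reducible, the plane curve it defines has a singular point $\xi\ne0$. Differentiating $\sum_l\sfh_ly^l=\prod_i(1-\xi_iy)^{-1}$ gives
\[
\sum_i\partial_i\sfh_\beta=(\beta+2)\sfh_{\beta-1},\qquad
\sum_i\xi_i^2\,\partial_i\sfh_\beta=(\beta+1)\sfh_{\beta+1}-\sfh_1\sfh_\beta.
\]
So $\sfh_{\beta-1}$, $\sfh_\beta$ and $\sfh_{\beta+1}$ vanish at $\xi$. The $\sfh_l(\xi)$ satisfy a linear recurrence of order three, so all later ones vanish too. Then $\prod_i(1-\xi_iy)^{-1}$ is a polynomial, which forces $\xi=0$. This is a contradiction.

\subsection{An Eisenstein-type lemma}

Fix $m\ge1$. A bar will denote the specialization
\[
v_{m+1}=0,\qquad c_{m+1,l}=0\quad(l\ge1).
\]
With $w=c_{m+1,0}$, it turns $\Theta_m$ into $z^{k_m}(z-w)$.

\begin{Lemma}\label{lem:eis}
Let $n,r\ge1$ and $e=2n+r-2-\ell_m\ge0$. Assume that $H_n^{(r)}|_{v_m=0}$ and $B=H_{n-1}^{(r)}|_{v_m=0}$ are nonzero. Then $\bar H_n^{(r)}$ has total degree $e+1$ in $(v_m,w)$, and its coefficient of $v_mw^e$ is $V_{m-1}B$. Whenever $\bar H_n^{(r)}=XY$, one of $X$ and $Y$ involves neither $v_m$ nor $w$.
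\end{Lemma}

\begin{proof}
Use the paths of Section \ref{sec:paths}, with $I=\{0,\dots,n-1\}$ and $J=I+r$. Every factor $v_m$ or $w$ comes from a step leaving the height $s_{m+1}-1$. By Lemma \ref{lem:walk}(i), this height can be visited only at times $\tau$ with
\[
-(n-1)+s_{m+1}-1\le\tau\le r+n-1-s_m.
\]
There are $e+1$ such times, and the paths are disjoint. So the total degree in $(v_m,w)$ is at most $e+1$.

By the same lemma, $\bar a_i|_{v_m=0}$ does not involve $w$. The coefficient of $v_m$ in $\bar a_i$ is zero for $i<\ell_m$. For $i\ge\ell_m$ it is a polynomial in $w$ with leading term $V_{m-1}w^{i-\ell_m}$. So only the corner entry $\bar a_{2n+r-2}$ contributes to the coefficient of $v_mw^e$, which is therefore $V_{m-1}B$.

Thus the top homogeneous part of $\bar H_n^{(r)}$ in $(v_m,w)$ is not divisible by $v_m^2$. Suppose that $\bar H_n^{(r)}=XY$. At $v_m=0$ the product is nonzero and free of $w$, hence so are both factors. So a factor of positive degree in $(v_m,w)$ has its top part divisible by $v_m$. This cannot happen for both factors.
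\end{proof}

\subsection{Proof of part (3)}

Here $\beta\ge1$. There are three cases.

\smallskip
\noindent\textbf{Case 1.} Suppose that $t=0$ and $2n+r>s_1+s_2$. Apply Lemma \ref{lem:eis} with $m=1$. Its hypotheses hold by \eqref{eq:rect}, and $B=\pm v_0^{n-1}\sfs_{((\beta-1)^{n-1})}(\xi)$.

In a factorization of $\bar W_{n,r}$ into two factors, one factor $X$ is free of $v_1$ and $w$. It divides both $\sfs_{(\beta^n)}(\xi)$ and $\sfs_{((\beta-1)^{n-1})}(\xi)$, so it is constant by (c). Thus $\bar W_{n,r}$ is irreducible, and so is $W_{n,r}$ by (a).

\smallskip
\noindent\textbf{Case 2.} Suppose that $t\ge1$ and $n=s_t$. Take $m=t$, so that $e=\beta-1$. By (b), $W_{n,r}|_{v_t=0}=P_t(0)^r$.

By \eqref{eq:shift} and (b), $B$ is a signed monomial in $v_0,\dots,v_{t-1}$ times the determinant with rows $P_{t-1},P_t,zP_t,\dots,z^{r-2}P_t$. Modulo $R_t$ this determinant is triangular, with value $P_{t-1}(0)P'_t(0)^{r-1}$. Both $P_{t-1}(0)$ and $P'_t(0)$ are nonzero and have smaller degree than the irreducible polynomial $R_t$. Hence $R_t$ does not divide $V_{t-1}B$, and in particular $B\ne0$.

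By Lemma \ref{lem:eis}, in a factorization of $\bar W_{n,r}$ one of the two factors divides both $R_t^r$ and $V_{t-1}B$, and so is constant. Thus $\bar W_{n,r}$ is irreducible, of total degree $\beta$ in $(v_t,w)$. By (a), $W_{n,r}$ is irreducible.

\smallskip
\noindent\textbf{Case 3.} Suppose that $t\ge1$ and $n>s_t$. Put $\alpha=s_{t+1}-n$, so that $1\le\alpha\le k_t$ and $r=\alpha+\beta$. For a polynomial $\Theta$, let $S(\Theta)$ be the $r\times r$ determinant with rows
\[
z^lP_t\quad(0\le l<\alpha),\qquad z^l(\Theta P_t-v_tP_{t-1})\quad(0\le l<\beta).
\]
By (b), $W_{n,r}|_{v_{t+1}=0}=S(\Theta_t)$.

Let $\hat S=S\bigl(\sum_{i=0}^{k_t+1}\theta_iz^i\bigr)$, where all the $\theta_i$ are indeterminates. This is a form of degree $\beta$ in the variables $(\theta_i,v_t)$. It is also homogeneous for our grading if $\deg\theta_i=k_t+1-i$. The sum of these two gradings is positive on all its variables, so (a) applies to $\hat S$.

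Set all $\theta_i$ to zero except $\theta_\alpha$ and $\theta_{\alpha-1}$. At $\theta_\alpha=1$ and $\theta_{\alpha-1}=-w$, the resulting form becomes $S(z^\alpha-wz^{\alpha-1})$. This is the polynomial $\bar W_{s_t,r}$ of Case 2, for the sequence of exponents in which $k_t$ is replaced by $\alpha-1$. It is irreducible and has the full degree $\beta$ in $(v_t,w)$. So the form is irreducible, and $\hat S$ is irreducible by (a).

Setting $\theta_{k_t+1}=1$ dehomogenizes $\hat S$ and preserves irreducibility. Hence $S(\Theta_t)$ is irreducible, and so is $W_{n,r}$ by (a). \qed

\section{Application: minors with nonnegative indices}\label{sec:appl}

For minors of the usual Hankel matrix $(a_{i+j})_{i,j\ge0}$, the matching condition reduces to inequalities along a single antidiagonal.

\begin{Corollary}\label{cor:one}
Let $I=\{i_0<\dots<i_{n-1}\}$ and $J=\{j_0<\dots<j_{n-1}\}$ consist of nonnegative integers, and let $s_t\le n<s_{t+1}$. Then $H_{I,J}\ne0$ in $\Lambda$ if and only if
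\begin{equation}\label{eq:anti}
i_p+j_q\ge\ell_t\qquad\text{whenever } s_t\le p,q<n\text{ and }p+q=n+s_t-1.
\end{equation}
In that case $H_{I,J}=\pm H_{s_t}V_t^{\,n-s_t}G_{I,J}$. Moreover, $G_{I,J}=\pm1$ if and only if $i_p=j_p=p$ for $p<s_t$ and all the inequalities \eqref{eq:anti} are equalities.
\end{Corollary}

\begin{proof}
Every interval contains $0$, so the depth of a family is its size. Suppose that \eqref{eq:anti} fails at $(p,q)$. A perfect matching joins at least $(p+1)+(q+1)-n=s_t+1$ of $i_0,\dots,i_p$ to elements of $\{j_0,\dots,j_q\}$. These intervals all have length less than $\ell_t$, so the matching is not admissible.

Suppose that \eqref{eq:anti} holds. For each $m<t$, match $i_p$ with $j_q$ at level $m$ when $s_m\le p,q<s_{m+1}$ and $p+q=\ell_m$. Match the remaining indices at level $t$, as in \eqref{eq:anti}. This is a layering, and it shows that $\rho_m=\min(s_m,n)$. Finally, $\delta(I,J)$ is the sum of the amounts by which the lengths exceed the minima required by their levels. It vanishes exactly under the stated conditions.
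\end{proof}

\begin{Example}
For the dilated determinant $\det(a_{2i+j})_{0\le i,j<n}$ of \cite{HanD}, the strongest inequality in \eqref{eq:anti} is the one with $p=s_t$. It reads $n>k_t$. So the exponents force this determinant to vanish exactly when $s_t<n\le k_t$ for some $t$.
\end{Example}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{Paths and matchings}
The walks of Section \ref{sec:paths} encode a generalized Jacobi matrix; see \cite{DD}. They play the same role as Roblet's P-paths \cite{Roblet} and the quasi-Dyck paths of \cite{HY}, which both extend Flajolet's model \cite{Fl}. In \cite{Roblet,HY}, evaluations are obtained by listing the non-intersecting families. Sections \ref{sec:layers} and \ref{sec:proof} avoid such a list.

The rank statement of Corollary \ref{cor:tri} is an analogue of the Frobenius--K\"onig theorem for matrices with independent entries. The optimality of the greedy basis used in Lemma \ref{lem:tailcomb} is due to Gale \cite{Gale}. The decomposition of spaces of rational functions according to the degrees of their partial quotients was studied in systems theory \cite{FK}.

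\subsection*{Christoffel's formula and the Pad\'e table}
Proposition \ref{pr:value} combines Jacobi's theorem on complementary minors with the Christoffel--Darboux kernel. When all $k_t=0$, formula \eqref{eq:shift} is the confluent Christoffel formula for Hankel determinants; see \cite{El,Kr23}. The zeros in Proposition \ref{pr:shift} and the powers in Theorem \ref{th:factor}(1) reflect the square blocks of the Pad\'e table and the geometric progressions along their borders \cite{Gragg,Lunnon}.

\subsection*{Irreducibility}
When all $k_t=0$, the coefficients $a_i$ are algebraically independent, and Theorem \ref{th:factor} is essentially the irreducibility of the generic Hankel determinant. Related results for the discrete Toda equation appear in \cite{KMT}. Positive exponents impose algebraic relations on the $a_i$, and Theorem \ref{th:factor} identifies the factorizations that these relations create.

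Two factorization problems are not settled here. We do not factor the Schur polynomials of Theorem \ref{th:factor}(2) in positive characteristic. Nor do we factor $G_{I,J}$ for arbitrary $I$ and $J$. By \eqref{eq:one}, for large $k_1$ the latter problem contains the factorization of all skew Schur polynomials in $s_1$ variables.

\begin{thebibliography}{99}

\bibitem{DD} M. Derevyagin and V. Derkach, \emph{Darboux transformations of Jacobi matrices and Pad\'e approximation}, arXiv:1012.3712.

\bibitem{DZ} R. Dvornicich and U. Zannier, \emph{Newton functions generating symmetric fields and irreducibility of Schur polynomials}, Adv. Math. 222 (2009).

\bibitem{El} M. Elouafi, \emph{A unified approach for the Hankel determinants of classical combinatorial numbers}, J. Math. Anal. Appl. 431 (2015).

\bibitem{Fl} P. Flajolet, \emph{Combinatorial aspects of continued fractions}, Discrete Math. 32 (1980).

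\bibitem{FK} P. A. Fuhrmann and P. S. Krishnaprasad, \emph{Towards a cell decomposition for rational functions}, IMA J. Math. Control Inform. 3 (1986).

\bibitem{Gale} D. Gale, \emph{Optimal assignments in an ordered set: an application of matroid theory}, J. Combin. Theory 4 (1968).

\bibitem{GV} I. Gessel and G. Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. 58 (1985).

\bibitem{Gragg} W. B. Gragg, \emph{The Pad\'e table and its relation to certain algorithms of numerical analysis}, SIAM Rev. 14 (1972).

\bibitem{Han16} G.-N. Han, \emph{Hankel continued fraction and its applications}, Adv. Math. 303 (2016).

\bibitem{HanD} G.-N. Han, \emph{Dilated Hankel determinants}, arXiv:2607.08279.

\bibitem{HY} G.-N. Han and L. Yang, \emph{Shifted Hankel determinants via Hankel continued fractions}, arXiv:2611.21968.

\bibitem{KMT} M. Kanki, J. Mada and T. Tokihiro, \emph{Integrability criterion in terms of coprime property for the discrete Toda equation}, arXiv:1412.1167.

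\bibitem{Kr05} C. Krattenthaler, \emph{Advanced determinant calculus: a complement}, Linear Algebra Appl. 411 (2005).

\bibitem{Kr23} C. Krattenthaler, \emph{Hankel determinants of linear combinations of moments of orthogonal polynomials, II}, Ramanujan J. 61 (2023).

\bibitem{Li} B. Lindstr\"om, \emph{On the vector representations of induced matroids}, Bull. London Math. Soc. 5 (1973).

\bibitem{Lunnon} W. F. Lunnon, \emph{The number-wall algorithm: an LFSR cookbook}, J. Integer Seq. 4 (2001).

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Magnus} A. Magnus, \emph{Expansion of power series into P-fractions}, Math. Z. 80 (1962).

\bibitem{Rajan} C. S. Rajan, \emph{On the irreducibility of irreducible characters of simple Lie algebras}, Trans. Amer. Math. Soc. 366 (2014).

\bibitem{Roblet} E. Roblet, \emph{Une interpr\'etation combinatoire des approximants de Pad\'e}, doctoral thesis, 1994.

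\end{thebibliography}

\end{document}
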